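\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\De}{\mathfrak{D}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
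\newcommand{\tom}{\widetilde\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}

\title[Dressed symmetries and the interacting quantum spin Hall effect]
{Dressed symmetries of gapped ground states and the quantum spin Hall effect for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a gapped ground state of lattice fermions which is almost invariant under an on-site action of a compact connected Lie group is exactly invariant under a dressed action, obtained by conjugation with a small locally generated automorphism. This holds in every dimension and for every interaction strength, and stability of the gap is not assumed. The associated symmetric state is unique up to symmetric dressings.

Applied to the spin, the result defines a spin-Chern number for interacting two-dimensional insulators which do not conserve spin, as soon as the spin variance per unit cell is small. This number is constant under gapped deformations and is quantized for invertible states. It gives the Hall current of the dressed spin to all orders in the electric field. If the Hamiltonian violates spin conservation by terms of size $\lambda$, it also gives the conventional and the proper spin conductivity up to $\Or(\lambda^2)$, which is the optimal order.

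The method is a Newton iteration in which the ground state and its Hamiltonian stay fixed and the symmetry is deformed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is spin transport in gapped systems of interacting fermions whose Hamiltonian does not conserve the spin. This is the situation in a quantum spin Hall insulator \cite{KM}, where Rashba coupling and electron repulsion are both present.

Much is understood without interactions. If a one-particle Hamiltonian $H$ does not commute with the spin $S$, two spin currents compete: the \emph{conventional} one, $\frac12(\iu[H,X]S+S\,\iu[H,X])$, and the \emph{proper} one, $\iu[H,XS]$, of \cite{SZXN}. Marcelli, Panati and Teufel \cite{MPT} derived the conductivity of both for periodic insulators. They showed that it equals the spin-Chern number of \cite{SWSH,Pr} up to an error of the order of the violation $\lambda$ of spin conservation. The error is in fact $\Or(\lambda^2)$, and in general no smaller \cite{MU,FM}. The extension to interacting systems is left open in \cite{MPT}.

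With interactions, the invariant itself is missing. Prodan's construction \cite{Pr} splits the Fermi projection $\Pi$ according to the sign of $\Pi S\Pi$, and a correlated state has no Fermi projection. We therefore ask:
\begin{enumerate}[label=(Q\arabic*)]
\item Is there a bulk invariant behind spin Hall transport when neither spin conservation nor a one-particle description is available?
\item Which spin current measures it exactly, and how well do the conventional and the proper current approximate it?
\end{enumerate}
Both answers follow from a general rigidity property of gapped ground states.

\subsection{Two ways to restore a symmetry}\label{sec:two}

The first way is to average the Hamiltonian over spin rotations and to use the ground state of the average. This is how \cite{MPT} proceed, and it works because a one-particle gap is stable. For many-body systems, stability of the gap is known only in special classes \cite{BHM,Ha,DS}, and averaging can fail however small $\lambda$ is. For example, put on each site a spinful orbital $c_x$ and a spinless mode with occupation number $u_x$, and let
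\[
H=\sum_{|x-y|=1}(u_x-u_y)^2+\sum_x\Big(\tfrac12\big(\sqrt{1+\lambda^2}-1\big)u_x-c_x^*(\sigma_3+\lambda u_x\sigma_1)c_x\Big).
\]
The product state with $u\equiv1$ and the lower level filled minimizes every term, and has gap at least $1$. Averaging removes the $\sigma_1$ term. For $\lambda\ne0$, every periodic ground state of the averaged Hamiltonian has $u\equiv0$.

The second way, which we follow, keeps the state and deforms the symmetry. We look for an automorphism $\gamma$, generated by a small quasi-local interaction, such that the ground state $\omega$ is exactly invariant under the rotations generated by $\sum_x\gamma(s_x)$. The dressed spins $\gamma(s_x)$ are quasi-local, commute with each other, and have the same spectrum as the bare spins $s_x$.

A standard filtering argument removes from the spin its small off-diagonal part, leaving a generator which preserves $\omega$. This destroys the quantization of the spin: the flow of the new generator is not periodic. The difficulty is to have invariance and periodicity at once. We obtain both by a quadratically convergent iteration. Its linearized equation is solved by averaging over the group, and only the gap of the \emph{original} Hamiltonian is ever used.

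\subsection{Main results on symmetries and spin transport}

Let $\omega$ be a gapped ground state of a finite-range Hamiltonian on $\Z^d$, and let a compact connected Lie group $G$ act on-site. We call an automorphism generated by a quasi-local interaction a \emph{dressing}.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Existence} (Theorem~\ref{thm:exist}). If $\omega$ is almost $G$-invariant on local observables, there is a small dressing $\gamma$ such that $\omega\circ\gamma$ is exactly $G$-invariant. The threshold depends only on the gap and on the local data of the model. In particular, an almost symmetric gapped Hamiltonian is joined by a gapped path to a nearby exactly symmetric one.
\item \emph{Uniqueness} (Theorem~\ref{thm:unique}). Two invariant states related by a small dressing are related by a symmetric dressing. Hence every invariant of $G$-symmetric gapped phases extends to almost symmetric states.
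\end{enumerate}
Now let $d=2$, let the system be periodic and charge conserving, and let $G$ be the group of spin rotations about the third axis.
\begin{enumerate}[label=(\Alph*),resume]
\item \emph{The spin-Chern number} (Theorem~\ref{thm:chern}). If the spin variance per unit cell is small, $\omega$ has a spin-Chern number $C_s(\omega)$, which is constant under gapped deformations within this class. For invertible states it lies in $\frac12\Z$, and in $\Z$ under time-reversal symmetry. This answers (Q1).
\item \emph{Transport} (Theorems~\ref{thm:cond} and~\ref{thm:all}). In an electric field $\eps$, the Hall current of the dressed spin is $\eps\,C_s/2\pi$ up to an arbitrarily high power of $\eps$. For the bare spin, the conventional and the proper conductivity both satisfy
\[
\sigma^S=\frac{C_s(\omega)}{2\pi}+\Or(\lambda^2).
\]
This answers (Q2).
\end{enumerate}
The gap is a hypothesis throughout. It is known to hold for weak interactions added to a gapped free model \cite{Ha,DS}, such as the Kane--Mele--Hubbard model, but our results do not need the interaction to be weak. We do not treat mobility gaps, and we do not compare $C_s$ with the many-body Fu--Kane--Mele index of \cite{BBR}.

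\subsection{Further reference to the literature}

At zero defect, (A) is the Goldstone theorem in the form ``a gap prevents the breaking of a continuous symmetry'' \cite{LPW}. Hastings and Wen \cite{HW} obtained dressed symmetries by quasi-adiabatic continuation, \emph{assuming} a gapped path to a symmetric Hamiltonian. In (A) such a path is a conclusion. Chubb and Flammia \cite{CF} treat symmetries whose commutator with the Hamiltonian is small in operator norm, whereas here the commutator is extensive. The dressed charges of prethermalization theory \cite{ADHH} are conserved only for long finite times. Improving an almost-action of a compact group by iterated averaging is an idea from geometry \cite{GKR}.

The filters of Section~\ref{sec:model} come from \cite{HW,BMNS}. Kitaev \cite{Ki} used them to split a Hamiltonian into terms which do not excite the ground state, and they are applied to charges in \cite{BBDF,KS}. Our proof of integrality is a version of the flux-insertion argument of \cite{KS,BST}. We define the response through the non-equilibrium almost-stationary states (NEASS) of \cite{Te}, which adiabatic switching of the field is known to produce \cite{Te,HT}. For the conserved electric charge, phase invariance of the Hall conductivity and linearity of the current to all orders are proved in \cite{WMMMT}, and our corresponding computations follow that work.

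\section{Quasi-local observables and derivations}

Let $\Al$ be the CAR algebra with $N$ modes on each site of $\Z^d$. It is generated by anticommuting self-adjoint unitaries $\psi_k$, with $2N$ indices $k$ per site. Distances are taken in the maximum norm, $\Lambda_r(x)$ is the ball of radius $r$, and an index stands for its site in expressions such as $|k-y|$. We write $\Al(\Lambda)$ for the algebra of $\Lambda$, $T_x$ for translations and $\theta$ for the parity automorphism. Let $\pi_k$ be the automorphism which changes the sign of $\psi_k$ only. Then $\E_\Lambda=\prod_{k\notin\Lambda}\frac12(1+\pi_k)$ is the tracial conditional expectation onto $\Al(\Lambda)$. Put
\[
o_k(a)=\|a-\pi_ka\|=\|\psi_ka-\theta(a)\psi_k\|,\qquad
\|a\|_{\kappa,y}=\|a\|+\sum_k\eu^{\kappa\sqrt{|k-y|}}\,o_k(a).
\]
These norms are submultiplicative. We call $a$ \emph{quasi-local} if $\|a\|_{\kappa,0}<\infty$ for some $\kappa>0$. Even on-site automorphisms are uniformly bounded in all these norms, since the sum of $o_k(a)$ over a site $x$ is comparable to $\|a-\E_{\Z^d\setminus\{x\}}a\|$.

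A \emph{derivation} is a $*$-derivation $Z$ from the local observables to $\Al$ which commutes with $\theta$. We let $\De_\kappa$ be the space of those for which
\[
\|Z\|_\kappa=\sup_k\|Z\psi_k\|_{\kappa,k}<\infty .
\]
Continuity and integrals of families of derivations refer to each $Z\psi_k$ in the norm of $\Al$. The letters $C,c,\nu$ denote positive constants, locally uniform in $\kappa$, which may change from line to line.

\begin{lemma}\label{lem:loc}
Let $0<\kappa'=\kappa-\zeta<\kappa$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $Z\in\De_\kappa$ can be written as $Z=\sum_x\iu[\phi_x,\cdot\,]$, with $\phi_x$ even and self-adjoint and $\|\phi_x\|_{\kappa,x}\le C\|Z\|_\kappa$. If $Z$ commutes with translations, then $\phi_x=T_x\phi_0$. The series extends $Z$ to quasi-local observables, and
\[
\|Za\|_{\kappa',y}\le C\zeta^{-\nu}\|Z\|_\kappa\|a\|_{\kappa,y}.
\]
\item For even $\phi$, \ $\|[\phi,a]\|_{\kappa/8,y}\le C\eu^{-\kappa\sqrt{|x-y|}/4}\|\phi\|_{\kappa,x}\|a\|_{\kappa,y}$.
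\item A bounded, piecewise continuous family $B(t)\in\De_\kappa$ has a unique flow of automorphisms $\alpha_{t,s}$, with $\alpha_{s,s}=\mathrm{id}$, $\partial_t\alpha_{t,s}=B(t)\alpha_{t,s}$ and $\partial_s\alpha_{t,s}=-\alpha_{t,s}B(s)$ on quasi-local observables. Moreover,
\[
\|\alpha_{t,s}a\|_{\kappa',y}\le\exp\big(C\zeta^{-\nu}|t-s|\sup\nolimits_u\|B(u)\|_\kappa\big)\|a\|_{\kappa',y}.
\]
\item If $L$ comes from a bounded finite-range interaction, then $\|\eu^{tL}a\|_{\kappa,y}\le C\eu^{C\sqrt{|t|}}\|a\|_{\kappa,y}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. By (i), a commutator of derivations, or a conjugation by an automorphism which is bounded together with its inverse, costs a loss $\zeta$ in $\kappa$ and a factor $C\zeta^{-\nu}$. By (ii), sums $\sum_x\iu[\phi_x,\cdot\,]$ with polynomially growing $\|\phi_x\|_{\kappa,x}$ still act on quasi-local observables. For flows $\alpha,\alpha'$ with generators $B,B'$ we have Duhamel's formulas
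\begin{equation}\label{duh}
\alpha_{1,0}-\alpha'_{1,0}=\int_0^1\alpha_{1,s}(B-B')(s)\,\alpha'_{s,0}\,\di s,\qquad
\alpha_{1,0}Z\alpha_{0,1}=Z+\int_0^1\alpha_{1,s}[B(s),Z]\alpha_{s,1}\,\di s .
\end{equation}

\begin{definition}
A \emph{dressing} is the map $\alpha_{1,0}$ of a flow as in (iii), for some $\kappa>0$. Its \emph{size} is $\sup_t\|B(t)\|_1$. It \emph{respects} a given automorphism if every $B(t)$ commutes with that automorphism.
\end{definition}

The inverse of a dressing is a dressing of the same size. A product of $n$ dressings of size at most $\delta$ has size at most $n\delta$.

For a state $\omega$, let $\St(\omega)$ be the set of derivations with $\omega\circ Z=0$. It is a linear space, closed under integration and under conjugation by dressings and on-site automorphisms which preserve $\omega$. We call $a$ \emph{diagonal} if $\omega(ab)=\omega(ba)=\omega(a)\omega(b)$ for all $b$. Three facts follow from Lemma~\ref{lem:loc}(i) and the Leibniz rule. A derivation with diagonal $\phi_x$ lies in $\St(\omega)$. If $a$ is diagonal, then $\omega(Za)=0$ for every derivation $Z$. If $a$ is diagonal and $Z\in\St(\omega)$, then $Za$ is diagonal.

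\section{The unperturbed model}\label{sec:model}

\begin{assumption}\label{ass}
\ 
\begin{enumerate}[label=(H$_\arabic*$)]
\item $H=\sum_xh_x$, where $h_x\in\Al(\Lambda_R(x))$ is even and self-adjoint and $\|h_x\|\le J$. We set $L=\sum_x\iu[h_x,\cdot\,]$ and $\tau_t=\eu^{tL}$.
\item $\omega$ is a \emph{gapped ground state} with gap $\Delta>0$: for all local $a$,
\begin{equation}\label{gap}
-\iu\,\omega(a^*La)\ge\Delta\big(\omega(a^*a)-|\omega(a)|^2\big).
\end{equation}
\item A compact connected Lie group $G$ acts by automorphisms $\rho(g)$, with generators $\di\rho(\eta)=\sum_x\iu[q_x(\eta),\cdot\,]$ for $\eta$ in the Lie algebra $\g$. Here $q_x(\eta)\in\Al(\{x\})$ is even and self-adjoint, and $\|q_x(\eta)\|\le J|\eta|$.
\end{enumerate}
\end{assumption}

From now on, constants may depend on $d,N,R,J,\Delta$ and $G$. Inequality \eqref{gap} extends to quasi-local $a$. It says that $\omega$ is $\tau$-invariant, and that the GNS Hamiltonian has the simple eigenvalue $0$, with eigenvector $\Omega$, and no other spectrum below $\Delta$.

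Fix a basis $(\eta_n)$ of $\g$ with $\exp\eta_n=1$. One exists because the integer lattices of the maximal tori span $\g$. The symmetry defects of the Hamiltonian and of the state are
\[
\lambda=\sup_{x,n}\|\di\rho(\eta_n)h_x\|,\qquad
\mu=\sup_{x,n}\ \sup\big\{|\omega(\di\rho(\eta_n)a)|:\ a\text{ even},\ \|a\|_{1,x}\le1\big\}.
\]
Haar averages are written $\av a=\int\rho(g)a\,\di g$ and $\av Z=\int\rho(g)Z\rho(g)^{-1}\di g$. A \emph{spectator symmetry} is a linear or antilinear $*$-automorphism which commutes with $\theta$ and $\rho(G)$ and, for some fixed $z$, maps $\Al(\{x\})$ to $\Al(\{x+z\})$ and $h_x$ to $h_{x+z}$ for all $x$.

Choose an even function $w\ge0$ with $\int w=1$, with $w(t)\le C\eu^{-|t|^{3/4}}$, and with Fourier transform supported in $[-\Delta/2,\Delta/2]$; see \cite[Lemma 2.3]{BMNS}. Let $v(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty w$. Define
\[
\W a=\int w(t)\,\tau_ta\,\di t,\qquad \I a=\int v(t)\,\tau_ta\,\di t .
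\]
For a derivation $Z$, define $\W(Z)$ and $\I(Z)$ by the same integrals of $\tau_tZ\tau_{-t}$.

\begin{lemma}\label{lem:filter}
The maps $\W$ and $\I$ are bounded in every norm $\|\cdot\|_{\kappa,y}$, and from $\De_\kappa$ to $\De_{\kappa-\zeta}$ with norm at most $C\zeta^{-\nu}$. They satisfy
\begin{equation}\label{split}
a=\W a+L\I a,\qquad Z=\W(Z)+\I([L,Z]).
\end{equation}
Every $\W a$ is diagonal, and every $\W(Z)$ lies in $\St(\omega)$. The map $\I$ preserves diagonal observables and $\St(\omega)$.
\end{lemma}

\begin{proof}
The bounds follow from Lemma~\ref{lem:loc}(i) and (iv). Since $v'$ equals $w$ minus the Dirac mass at $0$, integration by parts gives \eqref{split}. The gap gives $(\W a)\Omega=\omega(a)\Omega$, and likewise for $a^*$. Hence $\W a$ is diagonal, and $\W(Z)=\sum_x\iu[\W\phi_x,\cdot\,]\in\St(\omega)$. The last claim holds because $\tau_t$ preserves $\omega$.
\end{proof}

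In particular, $L=\W(L)=\sum_x\iu[\W h_x,\cdot\,]$. Applying \eqref{split} to $\di\rho(\eta_n)$ gives $\mu\le C\lambda$.

\section{Results on dressed symmetries}

\begin{theorem}[Existence of the dressed symmetry]\label{thm:exist}
There are $\mu_0,\lambda_0,C>0$, depending only on $d,N,R,J,\Delta$ and $G$, such that the following holds under Assumption~\ref{ass}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu\le\mu_0$, there is a dressing $\gamma$ of size at most $C\mu^{1/4}$, respecting all spectator symmetries, such that $\tom=\omega\circ\gamma$ is $G$-invariant.
\item If $\lambda\le\lambda_0$, there is such a dressing of size at most $C\lambda$. It has the form $\gamma=\gamma'\eu^{A}$, where $\|A\|_1\le C\lambda$, $\av A=0$, and $\gamma'$ has size at most $C\lambda^2$.
\item In case \textup{(ii)}, $\tom$ is a ground state with gap $\Delta$ of a $G$-invariant derivation $\widetilde L$ with $\|\widetilde L-L\|_{1/2}\le C\lambda$. The pairs $(L,\omega)$ and $(\widetilde L,\tom)$ are joined by a continuous path along which \eqref{gap} holds.
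\end{enumerate}
\end{theorem}

Equivalently, $\omega$ is exactly invariant under the dressed action $\gamma\rho\gamma^{-1}$. In (i) only the state has to be almost symmetric; the Hamiltonian may break the symmetry strongly.

\begin{theorem}[Uniqueness of the symmetric phase]\label{thm:unique}
There is $\delta_*>0$ with the following property. Let $\varphi$ be any $G$-invariant state, and let $\beta$ be a dressing of size at most $\delta_*$ such that $\varphi\circ\beta$ is $G$-invariant. Then $\varphi\circ\beta=\varphi\circ\beta'$ for a dressing $\beta'$ which respects $\rho(G)$ and every spectator symmetry respected by $\beta$.
\end{theorem}

The proofs are given in Sections~\ref{sec:init}--\ref{sec:uniq}. We decrease $\mu_0$ and $\lambda_0$ so that the dressings of Theorem~\ref{thm:exist} have size at most $\delta_*/3$, and so that $\lambda\le\lambda_0$ implies $\mu\le\mu_0$.

\section{Results on the spin conductivity}

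Let $d=2$. The cell $x$ contains spinful orbitals $o$ at positions $x+r_o$, with $r_o\in[0,1)^2$. Their charge and spin are $n_{x,o}=n^\uparrow_{x,o}+n^\downarrow_{x,o}$ and $s_{x,o}=\frac12(n^\uparrow_{x,o}-n^\downarrow_{x,o})$. Let $D_Q$ and $D_S$ be the derivations of total charge and total spin, and let $G=\R/4\pi\Z$ act by $\eu^{tD_S}$. An observable is \emph{neutral} if it is invariant under charge and spin rotations.

\begin{assumption}\label{ass2}
In addition to Assumption~\ref{ass}, $h_x=T_xh_0$, $D_Qh_0=0$, and $\omega$ is translation invariant.
\end{assumption}

Then $D_Q=\W(D_Q)$, so $\omega$ is invariant under charge rotations. These and the translations are spectator symmetries, and we call a dressing \emph{admissible} if it respects them. The charge dipole along the field and the spin dipole along the current act by
\[
X=\sum_{x,o}(x+r_o)_2\,\iu[n_{x,o},\cdot\,],\qquad Y=\sum_{x,o}(x+r_o)_1\,\iu[s_{x,o},\cdot\,].
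\]
They commute, and $T_x^{-1}XT_x=X+x_2D_Q$, $T_x^{-1}YT_x=Y+x_1D_S$. For even self-adjoint quasi-local $a$, put $\ad(a)=\sum_x\iu[T_xa,\cdot\,]$. Every translation invariant state $\varphi$ satisfies
\begin{equation}\label{anti}
\varphi(\ad(a)b)=-\varphi(\ad(b)a).
\end{equation}
Also $[X,\ad(a)]=\ad(Xa)$ if $D_Qa=0$, and $[Y,\ad(a)]=\ad(Ya)$ if $D_Sa=0$.

\subsection{The spin-Chern number}

Let $S_\Lambda$ be the total spin in $\Lambda$. The spin variance per unit cell is
\[
\chi=\liminf_{\ell\to\infty}|\Lambda_\ell(0)|^{-1}\Var_\omega\big(S_{\Lambda_\ell(0)}\big).
\]
For a quasi-free state, $\chi$ is the trace per unit volume of $\frac14\Pi-(\Pi S\Pi)^2$. Smallness of $\chi$ is thus a many-body substitute for the gap of $\Pi S\Pi$ required in \cite{Pr}.

Suppose that $\omega'=\omega\circ\gamma$ is spin invariant, with $\gamma$ admissible. A \emph{polarization density} of $\omega'$ is a neutral self-adjoint quasi-local $p$ such that $\omega'\circ Y=\omega'\circ\ad(p)$. We set
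\[
\cc(\omega')=\omega'(Xp).
\]

\begin{proposition}\label{prop:c}
A polarization density exists, and $\cc(\omega')$ depends neither on its choice nor on the positions $r_o$. Moreover, $\cc(\omega'\circ\alpha)=\cc(\omega')$ for every admissible dressing $\alpha$ which respects spin rotations.
\end{proposition}

We call $\omega$ \emph{invertible} if there are an even state $\omega''$ of a second lattice fermion system and a dressing $\alpha$ of the composite such that $(\omega\otimes\omega'')\circ\alpha$ is a product of even pure on-site states. No symmetry is required of $\omega''$ or $\alpha$. A \emph{time reversal} is an antilinear on-site spectator symmetry $\Theta$ which commutes with translations, exchanges $n^\uparrow_{x,o}$ and $n^\downarrow_{x,o}$, and satisfies $\omega(\Theta a)=\overline{\omega(a)}$.

\begin{theorem}[The spin-Chern number]\label{thm:chern}
Under Assumption~\ref{ass2}, $\mu\le C\min(\lambda,\sqrt\chi)$. Suppose that $\mu\le\mu_0$.
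\begin{enumerate}[label=\textup{(\roman*)}]
\item The number $C_s(\omega)=2\pi\,\cc(\omega\circ\gamma)$ is the same for all admissible $\gamma$ of size at most $\delta_*/3$ such that $\omega\circ\gamma$ is spin invariant.
\item Let $(H_t,\omega_t)$, $t\in[0,1]$, satisfy these hypotheses with common constants. Suppose that $\omega_{t'}=\omega_t\circ\alpha_{t,t'}$ with admissible dressings whose size tends to $0$ as $t'\to t$. Then $C_s(\omega_t)$ is constant.
\item If $\omega$ is invertible, then $C_s(\omega)\in\frac12\Z$. If there is also a time reversal, then $C_s(\omega)\in\Z$.
\end{enumerate}
\end{theorem}

The dressings in (ii) are the kind provided by the spectral flow along a differentiable gapped path \cite{BMNS,MO}.

\subsection{The linear response coefficient}

In an electric field $\eps$, the dynamics is generated by $L-\eps X$. We recall the NEASS of \cite{Te} in the form we need.

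\begin{proposition}\label{prop:neass}
For every $n\ge1$ there are admissible dressings $\beta_\eps$, $|\eps|\le1$, with generators $\Or(\eps)$ in some $\De_\kappa$, such that $\omega^\eps=\omega\circ\beta_\eps$ satisfies
\[
\omega^\eps\big((L-\eps X)a\big)=\Or(\eps^{n+1}),\qquad \omega^\eps(a)=\omega(a)+\eps\,\omega(X\I a)+\Or(\eps^2).
\]
The errors are uniform on bounded sets of each norm $\|\cdot\|_{\kappa',0}$.
\end{proposition}

The time derivative of the spin dipole is $\sum_xT_x(-Yh_0-x_1D_Sh_0)$. The last term cancels in boxes centred at the origin, so the proper spin current has density $-Yh_0$. If a term $b$ of $h_0$ is regarded as located at $u$ rather than at $0$, the density changes by $u_1D_Sb$. Locating each hopping term at its midpoint gives the conventional current. We therefore consider all densities and conductivities of the form
\begin{equation}\label{current}
j=-Yh_0+D_Sm,\qquad \sigma^S=\omega(X\I j),
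\end{equation}
with $m$ quasi-local. For the proper and the conventional current, $\|D_Sm\|_{1,0}\le C\lambda$.

\begin{theorem}[Spin conductivity]\label{thm:cond}
Under Assumption~\ref{ass2} and for $\lambda\le\lambda_0$,
\[
\Big|\sigma^S-\frac{C_s(\omega)}{2\pi}\Big|\le C\lambda\big(\lambda+\|D_Sm\|_{1,0}\big).
\]
In particular, the conventional and the proper conductivity both equal $C_s(\omega)/2\pi+\Or(\lambda^2)$.
\end{theorem}

The exponent $2$ cannot be improved, even without interactions \cite{FM}. At $\lambda=0$ we get $C_s=2\pi\sigma^S$, so our normalization is that of \cite{MPT}.

\subsection{The current of the dressed spin}

Let $\gamma$ be as in Theorem~\ref{thm:exist} and put $\gamma_\eps=\beta_\eps^{-1}\gamma$. The NEASS $\omega^\eps$ is exactly invariant under the rotations of the dressed spins $\gamma_\eps(s_{x,o})$. Write $X_\eps=\gamma_\eps X\gamma_\eps^{-1}$ and $Y_\eps=\gamma_\eps Y\gamma_\eps^{-1}$. By \eqref{duh}, $X-X_\eps=\ad(a_\eps)$ for a quasi-local $a_\eps$. Hence
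\[
L-\eps X=\ad(h_0-\eps a_\eps)-\eps X_\eps,
\]
and the last term annihilates every dressed spin. The dressed spin current therefore has density $j^\eps=-Y_\eps(h_0-\eps a_\eps)$. The ambiguity in \eqref{current} disappears, since dressed torques have expectation zero.

\begin{theorem}[Quantization to all orders]\label{thm:all}
Under Assumption~\ref{ass2} and for $\mu\le\mu_0$, the NEASS of order $n$ satisfies
\[
\omega^\eps(j^\eps)=\eps\,\frac{C_s(\omega)}{2\pi}+\Or(\eps^{n+1}).
\]
\end{theorem}

\section{Proofs}

In Sections~\ref{sec:init}--\ref{sec:conv} we write $\St=\St(\omega)$.

\subsection{The initial defect}\label{sec:init}

\begin{lemma}\label{lem:init}
There is a linear map $K\colon\g\to\De_2$ with $\di\rho(\eta)-K(\eta)\in\St$ and $\|K(\eta_n)\|_2\le C\lambda$. For small $\mu$ there is also one with $\|K(\eta_n)\|_2\le C\mu^{1/4}$. Both commute with all spectator symmetries.
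\end{lemma}

\begin{proof}
Let $D=\di\rho(\eta_n)$. By \eqref{split}, $K(\eta_n)=\I([L,D])$ proves the first claim.

For the second we may assume $\mu>0$. Put $\bar h_x=\W h_x-\omega(h_x)$ and $b_x=D\bar h_x$. Then
\[
\I([L,D])=-\sum_x\iu[a_x,\cdot\,],\qquad a_x=\I b_x .
\]
Since $\bar h_x\Omega=0$, we have $2\omega(b_x^2)=\omega(D^2(\bar h_x^2))\le C\mu$. We now replace $a_x$ by an operator of small \emph{norm} with the same action on $\Omega$.

Let $w_+=w*|v|$. Its Fourier transform is supported in $[-\Delta/2,\Delta/2]$. Also $|v|\le Cw_+$. Indeed, $|v|$ decreases with $|t|$, so $w_+(t)\ge|v(t)|\int_0^2w$ for $|t|\ge1$, and $w_+$ is continuous and positive. Set $M_x=\int w_+(t)\tau_t(b_x^2)\,\di t$. The Cauchy--Schwarz inequality for operators gives $a_x^2\le CM_x$. By the gap, $\Omega$ is an eigenvector of $M_x$, with eigenvalue at most $\delta^2:=C_1\mu$.

Take a real $f\in C_c^\infty(\R)$ with $f=1$ on $[0,1]$, and set
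\[
f_x=f(M_x/\delta^2),\qquad a_x'=a_xf_x+f_xa_x-f_xa_xf_x .
\]
Since $f_x\Omega=\Omega$, the self-adjoint element $a_x-a_x'$ annihilates $\Omega$ and is diagonal. Next, $\|a_xf_x\|^2\le C\|f_xM_xf_x\|\le C\delta^2$, so $\|a_x'\|\le C\delta$. The Fourier representation of $f$ gives $o_k(f_x)\le C\delta^{-2}o_k(M_x)$. Thus, for every $\kappa$,
\[
o_k(a_x')\le C_\kappa\min\big(\delta,\ \delta^{-2}\eu^{-\kappa\sqrt{|k-x|}}\big)\le C_\kappa\,\delta^{1/2}\eu^{-\kappa\sqrt{|k-x|}/6}.
\]
Hence $\|a'_x\|_{16,x}\le C\delta^{1/2}$. By Lemma~\ref{lem:loc}(ii), $K(\eta_n)=-\sum_x\iu[a_x',\cdot\,]$ has the required bound.

A linear spectator symmetry commutes with $L$, $\W$ and $\I$. An antilinear one commutes with $\W$ and changes the signs of $L$, $\I$ and $\iu$. In both formulas for $K$ these signs cancel.
\end{proof}

\subsection{The Newton step}

\begin{lemma}\label{lem:step}
Let $1\le\kappa-\zeta<\kappa\le2$. Let $\varrho=\alpha\rho\alpha^{-1}$, where $\alpha$ is a dressing and $\alpha^{\pm1}$ have norm at most $2$ for all $\|\cdot\|_{\kappa',y}$ with $1\le\kappa'\le\kappa$. Let $K\colon\g\to\De_\kappa$ be linear, with
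\[
\di\varrho(\eta)-K(\eta)\in\St,\qquad\|K(\eta_n)\|_\kappa\le\delta\le c\,\zeta^\nu .
\]
Then there are a derivation $A$ with vanishing $\varrho$-average and a linear map $K_+$ such that
\[
\eu^A\di\varrho(\eta)\eu^{-A}-K_+(\eta)\in\St,\qquad
\|A\|_{\kappa-\zeta/2}\le C\zeta^{-\nu}\delta,\qquad\|K_+(\eta_n)\|_{\kappa-\zeta}\le C\zeta^{-\nu}\delta^2 .
\]
If $\alpha$ and $K$ commute with a spectator symmetry, so do $A$ and $K_+$.
\end{lemma}

\begin{proof}
We use a fixed finite number of commutators, conjugations and filters. Each is allotted a fixed small fraction of $\zeta$ and costs a factor $C\zeta^{-\nu}$. We write $\Or(\delta^k)$ for a derivation bounded by $C\zeta^{-\nu}\delta^k$ in the norm reached so far. Thus $L$ and $\di\varrho(\eta)$ are $\Or(1)$, and flows with generator $\Or(\delta)$ are bounded by $2$. We write $Z\equiv Z'$ if $Z-Z'\in\St+\Or(\delta^2)$.

The exponential map sends a large ball of $\g$ onto $G$. A Borel section therefore gives a probability measure $\mathbb P$ of bounded support on $\g$ whose image under $\exp$ is the Haar measure. Below, $\xi$ ranges over a bounded set and $g=\exp\xi$.

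\emph{Step 1: each group element is a small dressing, up to a symmetry of $\omega$.} Put
\[
K_t(\xi)=\varrho(\eu^{-t\xi})K(\xi)\varrho(\eu^{t\xi}),\qquad M(\xi)=\int_0^1K_t(\xi)\,\di t=\Or(\delta).
\]
Let $\beta_t$ be the flow of $-K_t(\xi)$ from time $0$, and let $u_t=\varrho(\eu^{t\xi})\beta_t$. Then $\partial_tu_t=(\di\varrho(\xi)-K(\xi))u_t$, so $\omega\circ u_t=\omega$. Writing $\beta_\xi,u_\xi$ for the values at $t=1$, we have
\begin{equation}\label{factor}
\varrho(g)=u_\xi\beta_\xi^{-1},\qquad u_\xi^{-1}\St\,u_\xi=\St .
\end{equation}
Iterating \eqref{duh} once gives, for $Z=\Or(1)$,
\begin{equation}\label{taylor}
\beta_\xi^{-1}Z\beta_\xi=Z+[M(\xi),Z]+\Or(\delta^2).
\end{equation}
Conjugation by $\beta_\xi$ changes an $\Or(\delta)$ derivation by $\Or(\delta^2)$. So \eqref{factor} implies
\begin{equation}\label{stable}
Z=\Or(\delta)\ \text{ and }\ Z\equiv0\quad\Longrightarrow\quad\varrho(g)^{-1}Z\varrho(g)\equiv0 .
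\end{equation}

\emph{Step 2: closed orbits.} Suppose that $\exp\eta=1$. Then $\beta_\eta=u_\eta$ preserves $\omega$. Since $L\in\St$, also $\beta_\eta^{-1}L\beta_\eta-L\in\St$, and \eqref{taylor} gives $[L,M(\eta)]\equiv0$. By Lemma~\ref{lem:filter},
\[
M(\eta)=\W(M(\eta))+\I([L,M(\eta)])\equiv0 .
\]
This is the only use of the gap in the iteration.

\emph{Step 3: the averaged defect is negligible.} Let $K^g(\eta)=\varrho(g)^{-1}K(\Ad_g\eta)\varrho(g)$ and $\widehat K(\eta)=\int K^g(\eta)\,\di g$. We have
\[
\varrho(g)^{-1}M(\Ad_g\eta)\varrho(g)=\int_0^1K^{g\exp(t\eta)}(\eta)\,\di t .
\]
Since $\exp(\Ad_g\eta_n)=1$, Step 2 and \eqref{stable} show that the left side is $\equiv0$ for $\eta=\eta_n$. Integrating over $g$ and using invariance of the Haar measure, we get $\widehat K(\eta_n)\equiv0$.

\emph{Step 4: the rest is removed by conjugation.} By \eqref{factor}, $\St$ contains
\[
u_\xi^{-1}\big(\di\varrho(\Ad_g\eta_n)-K(\Ad_g\eta_n)\big)u_\xi=\beta_\xi^{-1}\big(\di\varrho(\eta_n)-K^g(\eta_n)\big)\beta_\xi .
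\]
Hence, by \eqref{taylor},
\[
\di\varrho(\eta_n)+[M(\xi),\di\varrho(\eta_n)]\equiv K^g(\eta_n).
\]
Let $A$ be $\int M(\xi)\,\mathbb P(\di\xi)$ minus its $\varrho$-average. The subtracted term commutes with $\di\varrho$. Integrating against $\mathbb P$ gives
\[
\eu^A\di\varrho(\eta_n)\eu^{-A}\equiv\di\varrho(\eta_n)+[A,\di\varrho(\eta_n)]\equiv\widehat K(\eta_n)\equiv0 .
\]
Define $K_+(\eta_n)$ as the total $\Or(\delta^2)$ remainder, and extend linearly.

Every remainder is an explicit expression in $\varrho$, $K$, $L$ and $\I$. It is continuous in $\xi$, which justifies the integrations. The maps $L$ and $\I$ enter only together, in Step 2. So the remainders commute with the spectator symmetries which commute with $\alpha$ and $K$.
\end{proof}

\subsection{Convergence: proof of Theorem~\ref{thm:exist}}\label{sec:conv}

Start from $\kappa_0=2$, $\gamma_0=\mathrm{id}$ and a map $K_0$ from Lemma~\ref{lem:init}, with bound $\delta_0$. Put $\zeta_n=2^{-n-1}$ and $\kappa_{n+1}=\kappa_n-\zeta_n$, so that $\kappa_n\downarrow1$. Apply Lemma~\ref{lem:step} repeatedly, with $\gamma_{n+1}=\eu^{A_n}\gamma_n$. The bounds on $K_n$ obey
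\begin{equation}\label{rec}
\delta_{n+1}=C\,2^{\nu(n+1)}\delta_n^2 .
\end{equation}
Fix any $\nu'\ge\nu+2$. For small $\delta_0$, induction gives $\delta_n\le\delta_02^{-\nu'n}$, and then $\delta_n\le C\delta_0^22^{-\nu'n}$ for $n\ge1$. By Lemma~\ref{lem:loc}(iii), the maps $\gamma_n^{\pm1}$ have norm at most $\exp(C\sum_{k<n}\zeta_k^{-\nu''}\delta_k)$ for $1\le\kappa'\le\kappa_n$, with a fixed exponent $\nu''$. If $\nu'>\nu''$ and $\delta_0$ is small, this is at most $2$. So the hypotheses of Lemma~\ref{lem:step} persist, and
\[
\|A_0\|_1\le C\delta_0,\qquad\|A_n\|_1\le C\delta_0^2\,4^{-n}\quad(n\ge1).
\]

On the interval $[1-2^{-n},1-2^{-n-1}]$, let $B(t)$ be $A_n$ times a continuous bump function of integral $1$ and height at most $2^{n+2}$. Then $B$ is continuous on $[0,1]$. It generates a dressing $\gamma$ of size at most $C\delta_0$, and $\gamma_n\to\gamma$ strongly. For local $a$,
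\[
\omega\big(\gamma_n\di\rho(\eta)a\big)=\omega\big(K_n(\eta)\gamma_na\big)\longrightarrow0 .
\]
Thus $\omega\circ\gamma\circ\di\rho(\eta)=0$. Since $G$ is connected, $\tom$ is invariant. This proves (i), and also (ii) with $A=A_0$.

For (iii), put $\widetilde L=\av{\gamma^{-1}L\gamma}$. The norm bound follows from \eqref{duh} and the definition of $\lambda$. The state $\tom$ satisfies \eqref{gap} for $\gamma^{-1}L\gamma$. Being invariant, it also does so for every rotation of this derivation, and hence for their convex combinations. The path first conjugates $(L,\omega)$ along the flow defining $\gamma$, and then interpolates linearly from $\gamma^{-1}L\gamma$ to $\widetilde L$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:uniq}

We use the notation $\Or(\delta^k)$ and $\equiv$ of Lemma~\ref{lem:step}, now with $\St=\St(\varphi)$ and $\frac12\le\kappa\le1$. Let $\beta$ have generator $B(t)$ with $\|B(t)\|_\kappa\le\delta$, and put $\bar B=\int_0^1B(t)\,\di t$.

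Invariance of the two states gives $\beta\,\di\rho(\xi)\beta^{-1}-\di\rho(\xi)\in\St$. Hence $[\bar B,\di\rho(\xi)]\equiv0$. Conjugation by $\rho(G)$ preserves $\St$, so integration along $\exp(t\xi)$ gives $\rho(g)\bar B\rho(g)^{-1}\equiv\bar B$. Averaging,
\[
\bar B=\av{\bar B}+D+\Or(\delta^2),\qquad D\in\St,\quad D=\Or(\delta).
\]
Let $\beta^{(s)}$ be the dressing generated by $sB(t)$. By \eqref{duh}, $\partial_s\beta^{(s)}=(\bar B+\Or(\delta^2))\beta^{(s)}$. Therefore the path
\[
s\longmapsto\eu^{-sD}\,\beta^{(s)}\,\eu^{-s\av{\bar B}}
\]
has generator $-D+\bar B-\av{\bar B}+\Or(\delta^2)=\Or(\delta^2)$. Its endpoint $\beta_+$ satisfies
\[
\varphi\circ\beta=\varphi\circ\beta_+\circ\eu^{\av{\bar B}},
\]
and so $\varphi\circ\beta_+$ is again invariant.

Iterate with $\zeta_n=2^{-n-2}$. The recursion has the form \eqref{rec}. We obtain dressings $\beta_n\to\mathrm{id}$ and invariant derivations $C_n$, with $\|C_n\|_{1/2}\le C4^{-n}$, such that $\varphi\circ\beta=\varphi\circ\beta_n\circ\eu^{C_{n-1}}\cdots\eu^{C_0}$. As in Section~\ref{sec:conv}, the product converges to a dressing $\beta'$. All expressions commute with the spectator symmetries respected by $\beta$. \qed

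\subsection{Polarization densities}\label{sec:pol}

Let $\omega'=\omega\circ\gamma$ be spin invariant, with $\gamma$ admissible. It is a gapped ground state of $L'=\gamma^{-1}L\gamma=\ad(h')$, where $h'=\gamma^{-1}\W h_0$ is diagonal for $\omega'$. Put $\I'=\gamma^{-1}\I\gamma$.

Let $q$ be one of $n,s,n^\uparrow,n^\downarrow$, with total derivation $D_q\in\St(\omega')$. For $F\colon\R^2\to\R$ with $|F(u)-F(u')|\le1+|u-u'|$, put
\[
Z_F=\sum_{y,o}F(y+r_o)\,\iu[q_{y,o},\cdot\,],\qquad p_F(x)=-\av{\I'Z_{F(x+\cdot)-F(x)}h'} .
\]
The $p_F(x)$ are neutral, self-adjoint and bounded in some $\|\cdot\|_{\kappa,0}$. By Lemma~\ref{lem:loc}(ii), their norm is at most $C\eu^{-c\sqrt\ell}$ if $F$ is constant on $\Lambda_\ell(x)$.

\begin{lemma}\label{lem:profile}
The derivation $Z_F-\sum_x\iu[T_xp_F(x),\cdot\,]$ annihilates $\omega'$.
\end{lemma}

\begin{proof}
We use in turn \eqref{split}, the identity $\omega'\circ L'=0$, and the fact that $v$ is odd:
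\[
\omega'(Z_Fa)=\omega'(Z_FL'\I'a)=\sum_x\omega'\big(\iu[Z_FT_xh',\I'a]\big)=-\sum_x\omega'\big(\iu[\I'Z_FT_xh',a]\big).
\]
Now $Z_FT_xh'=T_x\big(Z_{F(x+\cdot)-F(x)}h'+F(x)D_qh'\big)$. The element $D_qh'$ is diagonal, so it does not contribute. Finally, we may average over spin rotations, which preserve $\omega'$ and $Z_F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
Lemma~\ref{lem:profile} with $q=s$ and $F(u)=u_1$ gives the polarization density $p=-\av{\I'Yh'}$. With $q=n$ and $F(u)=u_2$ it gives a neutral $p^Q$ with $\omega'\circ X=\omega'\circ\ad(p^Q)$. By \eqref{anti},
\begin{equation}\label{two}
\omega'(Xp)=\omega'(\ad(p^Q)p)=-\omega'(\ad(p)p^Q)=-\omega'(Yp^Q).
\end{equation}
The right side does not involve $p$. Changing the positions in $Y$ adds to $p$ a combination of on-site spins, which $X$ annihilates. The same argument applies to $X$ and $p^Q$.

Write $\alpha=\alpha_1$ with $\partial_t\alpha_t=\alpha_tB_t$, and put $\omega_t=\omega'\circ\alpha_t$. By Lemma~\ref{lem:loc}(i) and averaging, $B_t=\ad(b_t)$ with $b_t$ neutral. The derivation $Z_t=\alpha_t^{-1}(Y-\ad(p))\alpha_t$ annihilates $\omega_t$, and $\partial_tZ_t=[Z_t,B_t]=\ad(Z_tb_t)$. Hence $p_t=p-\int_0^tZ_sb_s\,\di s$ is a polarization density of $\omega_t$, with $Z_t=Y-\ad(p_t)$. Since $[X,Z_t]=-\ad(Xp_t)$,
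\[
\partial_t\,\omega_t(Xp_t)=\omega_t(B_tXp_t)-\omega_t(XZ_tb_t)=\omega_t(\ad(b_t)Xp_t)+\omega_t(\ad(Xp_t)b_t)=0
\]
by \eqref{anti}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chern}}

Let $a$ be even and self-adjoint with $\|a\|_{1,0}\le1$. For a box $\Lambda$ put $a_\Lambda=\sum_{x\in\Lambda}T_xa$. By \eqref{gap} and Lemma~\ref{lem:loc}(ii),
\[
2\Delta\Var_\omega(a_\Lambda)\le|\omega([a_\Lambda,La_\Lambda])|\le C|\Lambda| .
\]
Also $\omega(\iu[S_\Lambda,a_\Lambda])=|\Lambda|\,\omega(D_Sa)+o(|\Lambda|)$. The uncertainty relation now gives $|\omega(D_Sa)|\le C\sqrt\chi$, so $\mu\le C\sqrt\chi$.

\emph{(i) and (ii).} Two choices $\gamma,\gamma'$ give invariant states related by $\gamma^{-1}\gamma'$, which has size at most $\delta_*$. Theorem~\ref{thm:unique} and Proposition~\ref{prop:c} prove (i). For (ii), apply the same argument to $\gamma_t^{-1}\alpha_{t,t'}\gamma_{t'}$ with $t'$ close to $t$.

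\emph{(iii).} Let $\omega'=\omega\circ\gamma$ with $\gamma$ from Theorem~\ref{thm:exist}. We may take $r_o=0$. For $q=n^\uparrow$ or $n^\downarrow$, define $Y^q$ and $\cc^q$ as before with $q$ in place of $s$. Then $\cc=\frac12(\cc^\uparrow-\cc^\downarrow)$, and $\cc^q=-\omega'(Y^qp^Q)$ by \eqref{two}. A time reversal commutes with $\gamma$, changes the sign of $X$, and maps a density for $Y^\uparrow$ to one for $Y^\downarrow$. In its presence $\cc^\downarrow=-\cc^\uparrow$. So it suffices to prove $2\pi\cc^q\in\Z$.

We pass to the composite system and still write $\omega'$ for $\omega'\otimes\omega''$. All charges and densities belong to the first factor, and Lemma~\ref{lem:profile} remains valid.

\emph{Step 1: flux insertion.} Apply Lemma~\ref{lem:profile} to the charge $n$ and the indicator $F$ of $\{u_2>0\}$. The density $p_F(x)=:k(x_2)$ is $\Or(\eu^{-c\sqrt{|x_2|}})$, and $\sum_{x_2}k(x_2)=p^Q$. Split $\sum_x\iu[T_xk(x_2),\cdot\,]=K_-+K_+$ according to whether $x_1\le0$ or $x_1>0$. Put
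\[
Z=Z_F-K_-,\qquad\varphi_t=\omega'\circ\eu^{tZ},\qquad\varphi=\varphi_{2\pi}.
\]
These states are pure and invariant under $\eu^{tD_q}$. Since $\omega'\circ Z=\omega'\circ K_+$, Lemma~\ref{lem:loc}(ii) and (iii) give
\begin{equation}\label{left}
|\varphi_t(a)-\omega'(a)|\le C\eu^{-c\sqrt{|y_1|}}\|a\|_{\kappa,y}\qquad(y_1\le0,\ 0\le t\le2\pi).
\end{equation}
If $y_1>-|y|/2$, then $y$ is at distance at least $|y|$ from the negative first axis. In that case we compare $\eu^{2\pi Z}$ with $\eu^{2\pi Z_F}=\mathrm{id}$ by \eqref{duh}. Altogether,
\begin{equation}\label{far}
|\varphi(a)-\omega'(a)|\le C\eu^{-c\sqrt{|y|}}\|a\|_{\kappa,y}\qquad\text{for all }y .
\end{equation}

\emph{Step 2: the charge of the flux.} Write $q_y=\sum_oq_{y,o}$ and $Q_\ell=\sum_{|y|\le\ell}q_y$. Then $\partial_t\varphi_t(Q_\ell)=-\varphi_t(K_-Q_\ell)$. Since $k$ is neutral, only terms near the point $(-\ell,0)$ survive as $\ell\to\infty$:
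\[
K_-Q_\ell=T_{(-\ell,0)}b+o(1),\qquad b=\sum_x\Big(\sum_{y:\,y_1\ge0}\iu[T_xk(x_2),q_y]\Big).
\]
The element $b$ is quasi-local. By translation invariance and neutrality,
\[
\omega'(b)=\sum_yy_1\,\omega'(\iu[p^Q,q_y])=-\omega'(Y^qp^Q)=\cc^q .
\]
With \eqref{left}, this yields $\lim_\ell\big(\varphi(Q_\ell)-\omega'(Q_\ell)\big)=-2\pi\cc^q$.

\emph{Step 3: this charge is an integer.} Let $\omega'\circ\alpha$ be a product of pure on-site states with even support projections $e_x$, and put $f_x=\alpha(e_x)$. By \eqref{far}, $\varphi(1-f_x)\le C\eu^{-c\sqrt{|x|}}$. Work in the irreducible GNS representation of $\varphi$, with cyclic vector $\Psi$. The vectors $\Psi_\ell=\prod_{|x|>\ell}f_x\Psi$ satisfy $\|\Psi-\Psi_\ell\|\le C\eu^{-c\sqrt\ell}$.

For large $\ell$, the range of $\prod_{|x|>\ell}f_x$ is thus a nonzero module over the matrix algebra $\alpha(\Al(\Lambda_\ell(0)))$. It therefore contains a unit vector $\Omega'$ fixed by all $f_x$. Any such vector represents $\omega'$, so it is unique up to a phase, and the module is irreducible. Hence
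\[
\Psi_\ell=\alpha(a_\ell)\Omega',\qquad a_\ell\in\Al(\Lambda_\ell(0)),\quad\|a_\ell\|\le1 .
\]
The group $\eu^{tD_q}$ has period $2\pi$ and is implemented by unitaries fixing $\Omega'$. Their generator $\widehat Q$ has integer spectrum. Since $\varphi$ is pure and invariant, $\widehat Q\Psi=z\Psi$ for some $z\in\Z$.

Apply Lemma~\ref{lem:profile} to $q$ and the indicator $F$ of $\Lambda_\ell(0)$. Let $\bar Q_\ell$ be $Q_\ell-\sum_xT_xp_F(x)$ minus its expectation in $\omega'$. Then $\|\bar Q_\ell\|\le C\ell^2$, and $\bar Q_\ell\Omega'=0$ by purity. The correction $\sum_xT_xp_F(x)$ is concentrated near the boundary of the box. So \eqref{far} and Step 2 give $\varphi(\bar Q_\ell)\to-2\pi\cc^q$.

On the other hand, $\|\alpha(a_\ell)\|_{\kappa,0}\le C\eu^{C\sqrt\ell}$. By Lemma~\ref{lem:loc}(ii),
\[
\bar Q_{\ell^2}\Psi_\ell=[\bar Q_{\ell^2},\alpha(a_\ell)]\Omega'=\widehat Q\Psi_\ell+o(1).
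\]
Thus $\varphi(\bar Q_{\ell^2})=\langle\Psi,\bar Q_{\ell^2}\Psi_\ell\rangle+o(1)\to z$, and $2\pi\cc^q=-z$. \qed

\subsection{Proof of Theorem~\ref{thm:cond}}

Take $\gamma$ from Theorem~\ref{thm:exist}(ii), and put $\omega_1(a)=\omega(X\I a)$. This functional is translation invariant, because $\omega\circ D_Q=0$.

A linear map $F$ on quasi-local observables is said to be $\Or(\lambda^k)$ if for each $\kappa>0$ there is $\kappa'>0$ with $\|Fa\|_{\kappa',0}\le C_\kappa\lambda^k\|a\|_{\kappa,0}$. We call $F$ \emph{almost invariant} if $F=\Or(1)$ and $\rho(g)F\rho(g)^{-1}-F=\Or(\lambda)$ uniformly in $g$. This property passes to products. It holds for $X$, $Y$, $\gamma^{\pm1}$ and $L_1=\sum_xx_1\iu[h_x,\cdot\,]$. It holds for $\W$ and $\I$ by Duhamel's formula and Lemma~\ref{lem:loc}(iv).

Let $F,F'$ be almost invariant. Since $\tom$ is invariant, $\tom\circ\av F$ is an invariant functional. Hence
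\begin{equation}\label{zero}
|\tom(Fb)|\le C_\kappa\lambda\|b\|_{\kappa,0}\qquad\text{whenever }\av b=0 .
\end{equation}
Next, $\gamma^{\pm1}-1=\pm A+\Or(\lambda^2)$ and $F'h_0=\av{F'h_0}+\Or(\lambda)$. The element $b=A\av{F'h_0}$ is $\Or(\lambda)$, and $\av b=0$ because $\av A=0$. So \eqref{zero} gives
\begin{equation}\label{delete}
\tom\big(F(\gamma^{\pm1}-1)F'h_0\big)=\Or(\lambda^2).
\end{equation}

By Section~\ref{sec:pol}, $\cc(\tom)=-\tom(X\gamma^{-1}\I\gamma Y\gamma^{-1}\W h_0)$. Using \eqref{delete}, we delete these three dressings one at a time. We then insert a factor $\gamma^{-1}$ on the left, which turns $\tom$ into $\omega$. This gives
\begin{equation}\label{cdiag}
\cc(\tom)=-\omega_1(Y\W h_0)+\Or(\lambda^2).
\end{equation}
Since $\omega_1=\tom\circ\gamma^{-1}X\I$ and $\av{D_Sm}=0$, \eqref{zero} also gives
\begin{equation}\label{torque}
|\omega_1(D_Sm)|\le C_\kappa\lambda\|D_Sm\|_{\kappa,0}.
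\end{equation}

It remains to replace $\W h_0$ by $h_0$ in \eqref{cdiag}. Put $b_x=\iu[h_x,\I h_0]$. By \eqref{split}, $\sum_xb_x=h_0-\W h_0$. Since $\int v=0$, we have $\ad(\I h_0)=\I(L)=0$, and therefore $\sum_xT_{-x}b_x=0$. Using $T_xYT_{-x}=Y-x_1D_S$, we obtain
\[
\omega_1\big(Y(h_0-\W h_0)\big)=\sum_x\omega_1\big(Y(b_x-T_{-x}b_x)\big)=\omega_1(D_Sm_0),\qquad m_0=L_1\I h_0 .
\]
By almost invariance, $D_Sm_0=D_S(m_0-\av{m_0})=\Or(\lambda)$. Now \eqref{cdiag} and \eqref{torque} prove the theorem. \qed

\subsection{The NEASS and the dressed current}

\begin{proof}[Proof of Proposition~\ref{prop:neass}]
Call a derivation \emph{regular} if it commutes with translations and charge rotations and is bounded in some $\De_\kappa$, uniformly in $\eps$. The commutator of $X$ with a regular derivation is regular. We show by induction on $k$ that there is an admissible $\beta$ with
\[
\beta(L-\eps X)\beta^{-1}=D+\eps^kV,\qquad\omega\circ D=0,
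\]
where $V$ and $\eps^{-1}(D-L)+X$ are regular.

For $k=1$, take $\beta=\mathrm{id}$ and $V=V_1=-\I([L,X])$. Indeed, $X+V_1=\W(X)$ annihilates $\omega$. For the inductive step, conjugate by $\exp(\eps^k\I(V))$. By \eqref{duh} and \eqref{split}, the result is
\[
D+\eps^k\big(V-[L,\I(V)]\big)+\eps^{k+1}V'=\big(D+\eps^k\W(V)\big)+\eps^{k+1}V',
\]
with $V'$ regular. The case $k=n+1$ gives the first claim. The first-order term of $\omega^\eps(a)$ is $\omega(\I(V_1)a)=-\omega(V_1\I a)=\omega(X\I a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $p$ be a polarization density of $\tom=\omega^\eps\circ\gamma_\eps$, and put $p_\eps=\gamma_\eps p$. Then $\omega^\eps\circ Y_\eps=\omega^\eps\circ\ad(p_\eps)$. By \eqref{anti},
\[
\omega^\eps(j^\eps)=\omega^\eps\big(\ad(h_0-\eps a_\eps)p_\eps\big)=\omega^\eps\big((L-\eps X)p_\eps\big)+\eps\,\omega^\eps(X_\eps p_\eps).
\]
The first term is $\Or(\eps^{n+1})$. The second equals $\eps\,\tom(Xp)=\eps\,C_s(\omega)/2\pi$.
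\end{proof}

\appendix

\section{Proof of the locality estimates}\label{app}

These are estimates of Lieb--Robinson type. We prove them because the iteration needs the polynomial dependence on $\zeta$.

Telescoping gives $\|a-\E_\Lambda a\|\le\frac12\sum_{k\notin\Lambda}o_k(a)$. Given $b$ and $x$, write $b=\sum_{r\ge0}b_r$, where $b_0=\E_{\{x\}}b$ and $b_r=(\E_{\Lambda_r(x)}-\E_{\Lambda_{r-1}(x)})b$. Then $\|b_r\|\le\eu^{-\kappa\sqrt r}\|b\|_{\kappa,x}$.

Let $\{b,a\}$ denote $ba-ab$ for even $b$, and $ba-\theta(a)b$ for odd $b$. It vanishes when the supports are disjoint. Hence $\|\{b_r,a\}\|\le\|b_r\|\sum_{|l-x|\le r}o_l(a)$. Now let $b^k$ be even or odd elements whose pieces around the site of $k$ satisfy $\|b^k_r\|\le t_r$. For every nondecreasing submultiplicative weight $u$,
\begin{equation}\label{key}
\sum_ku(|k-y|)\,\|\{b^k,a\}\|\le C\Big(\sum_rt_r(1+r)^du(r)\Big)\sum_lu(|l-y|)\,o_l(a).
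\end{equation}
For $t_r=\eu^{-\kappa\sqrt r}$ and $u(r)=\eu^{\kappa'\sqrt r}$, the bracket is at most $C\zeta^{-2d-2}$.

\emph{(i).} For finite $\Lambda$, the map $\E_\Lambda Z$ is a derivation of the matrix algebra $\Al(\Lambda)$. So it equals $Z_\Lambda=\iu[\Phi,\cdot\,]$ with $\Phi\in\Al(\Lambda)$ even, self-adjoint and traceless. On $\Al$ we have $\|Z_\Lambda\|_\kappa\le\|Z\|_\kappa$, and $\Phi-\pi_k\Phi=\iu\psi_kZ_\Lambda\psi_k$.

Order the indices lexicographically, and let $\E_{\le k}=\prod_{l>k}\frac12(1+\pi_l)$. Telescoping gives
\[
\Phi=\sum_{k\in\Lambda}\E_\Lambda\phi_k,\qquad\phi_k=\tfrac\iu2\,\E_{\le k}(\psi_kZ\psi_k),
\]
and $\|\phi_k\|_{\kappa,k}\le C\|Z\|_\kappa$. Letting $\Lambda\uparrow\Z^d$ and grouping the indices by site gives the representation. By \eqref{key} with $u=1$,
\[
\|Za\|\le C\|Z\|_\kappa\sum_lo_l(a).
\]
Next, $o_l(Za)\le\|Z\{\psi_l,a\}\|+\|\{Z\psi_l,a\}\|$. The weighted sum of the second terms is bounded by \eqref{key}. For the first terms, use $o_k(\{\psi_l,a\})\le2\min(o_k(a),o_l(a))$, and bound the minimum by the term whose index is farther from $y$. Their weighted sum is then at most
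\[
C\|Z\|_\kappa\sum_l(1+|l-y|)^d\eu^{\kappa'\sqrt{|l-y|}}o_l(a)\le C\zeta^{-2d}\|Z\|_\kappa\|a\|_{\kappa,y}.
\]

\emph{(ii).} Normalize both norms to $1$, and put $r=|x-y|$. Truncating $\phi$ and $a$ to disjoint balls gives $\|[\phi,a]\|\le C\eu^{-\kappa\sqrt{r/2}}$, which also bounds each $o_l([\phi,a])$. The Leibniz rule gives $o_l([\phi,a])\le C\eu^{\kappa\sqrt r-\kappa\sqrt{|l-y|}}$. The geometric mean of these two bounds, with exponents $\frac34$ and $\frac14$, is at most $C\eu^{-\kappa\sqrt r/4-\kappa\sqrt{|l-y|}/4}$. Now sum over $l$ with the weight.

\emph{(iii).} Let $a(t)=\alpha^\Lambda_{t,s}a$ evolve under the inner derivations $B_\Lambda(t)$. Then
\[
\partial_t\{\psi_k,a(t)\}=B_\Lambda(t)\{\psi_k,a(t)\}-\{B_\Lambda(t)\psi_k,a(t)\}.
\]
The first term generates isometries. Hence, for $t\ge s$,
\[
o_k(a(t))\le o_k(a)+\int_s^t\|\{B_\Lambda(t')\psi_k,a(t')\}\|\,\di t',
\]
and similarly for $t\le s$. With \eqref{key} and Gr\"onwall's lemma, this gives the stated bound uniformly in $\Lambda$.

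As $\Lambda\uparrow\Z^d$, $B_\Lambda(t)-B(t)$ tends to zero on each $\psi_k$, uniformly in $t$. By (i), it does so uniformly on bounded sets of $\|\cdot\|_{\kappa',y}$, since these can be uniformly approximated by local elements. Duhamel's formula shows that $\alpha^\Lambda_{t,s}a$ is Cauchy. The bound and the differential equations pass to the limit, and \eqref{duh} gives uniqueness.

\emph{(iv).} For finite range, the argument of (iii) works with $u(r)=\eu^r$. It gives $\sum_l\eu^{|l-k|}o_l(\eu^{tL}\psi_k)\le2\eu^{C|t|}$. The pieces of $b^k=\eu^{-tL}\psi_k$ are thus bounded by $t_r=2\min(1,\eu^{C|t|-r})$. Since $o_k(\eu^{tL}a)=\|\{b^k,a\}\|$, inequality \eqref{key} with $u(r)=\eu^{\kappa\sqrt r}$ proves the claim. \qed

\end{document}
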